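# Blackbox identity testing for bounded top fanin depth-3 circuits: just drop a degree

Claude

*Autonomous unpublished manuscript*

**Abstract**

Consider sums of $k$ products of at most $d$ linear polynomials in $n$ variables, known as $\Sigma\Pi\Sigma(k,d,n)$ circuits. Saxena & Seshadhri (STOC 2011) showed that these have a deterministic blackbox identity test running in time $\mathrm{poly}(nd^k)$ over every field. Their proof builds an ideal that certifies the non-zeroness of the circuit, and then transports the certificate through a map that reduces the number of variables to $k$.

We give a short, self-contained proof of the test and of the variable reduction, with slightly better parameters. If a linear map kills a non-zero circuit, then at some point the circuit acquires a linear factor. We divide this factor out. The cofactor has degree $d-1$, which is too small for any of the $k$ terms to affect it. There is then no certificate to transport.

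# 1 Introduction

Polynomial identity testing (PIT) asks whether an arithmetic circuit over a field $\mathbb F$ computes the zero polynomial. A *blackbox* test may only evaluate the circuit. It therefore amounts to a *hitting set*: a set of points on which no non-zero circuit of the given class vanishes entirely.

A $\Sigma\Pi\Sigma(k,d,n)$ circuit is an expression $C=T_1+\cdots+T_k$ in which each *term* $T_i$ is a product of at most $d$ linear polynomials in $x_1,\ldots,x_n$. Constant terms are allowed, and $k,d,n$ are positive integers. We give a new proof of the main theorem of Saxena & Seshadhri.

**Theorem 1 ([SS12])** *Over every field $\mathbb F$, $\Sigma\Pi\Sigma(k,d,n)$ circuits have a deterministic blackbox identity test that runs in time $\mathrm{poly}(nd^k)$.*

Table 1 compares our proof with the two earlier ones that we know. Everything in its last row is proved in this paper.

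Table 1: Proofs of a $\mathrm{poly}(nd^k)$ blackbox test

| Paper | Fields | Ingredients besides the Vandermonde map |
|---|---|---|
| [SS12], using [SS13] | all | cancellation, nodes and paths, Chinese remaindering for ideals, a certificate theorem, preservation of ideal membership |
| [ASSS12] | characteristic $0$ or $>d^k$ | the Jacobian criterion, faithful homomorphisms, a certifying path for the Jacobian |
| This paper | all | cancellation, Lemma 8 |

## 1.1 Variable reduction

As in [SS12], the test comes from the substitution

$$\Psi_\beta:\ x_i\mapsto\sum_{j=1}^k\beta^{ij}y_j\qquad(1\le i\le n).\tag{1}$$

**Theorem 2** *Let $U\subseteq\mathbb F$ have $dnk+1$ elements. A $\Sigma\Pi\Sigma(k,d,n)$ circuit $C$ is zero iff $\Psi_\beta(C)=0$ for all $\beta\in U$. These maps can be listed in time $\mathrm{poly}(kdn)$.*

**Theorem 3** *If $|\mathbb F|>dnk$, then $\Sigma\Pi\Sigma(k,d,n)$ circuits have a hitting set $\mathcal H\subseteq\mathbb F^n$ of size at most $(dnk+1)(d+1)^k$, constructible in deterministic time $\mathrm{poly}(nd^k)$.*

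**Remark:** The versions in [SS12] need $dnk^2+1$ field elements. When $\mathbb F$ is too small, we follow that paper and the usual blackbox convention by querying points of an extension field. Section 4.3 accounts for the cost.

Both theorems follow from one structural statement. A *linear map* here is a substitution of linear forms for the variables.

**Theorem 4** *Over any field, let $C=T_1+\cdots+T_k\neq0$, where each $T_i$ is a product of exactly $d$ linear forms. Suppose a linear map $\Psi$ satisfies $\Psi(C)=0$. Then one can pick a factor $\ell_i$ from each $T_i$ so that $\Psi$ kills a non-zero linear combination of $\ell_1,\ldots,\ell_k$.*

For instance, every linear factor of $C$ lies in the span of $k$ forms, one from each term.

## 1.2 History

Klivans & Spielman [KS01] raised the bounded top fanin problem. Dvir & Shpilka [DS05] bounded the rank of depth-3 identities, and Karnin & Shpilka [KS08] turned rank bounds into blackbox tests using the Vandermonde matrices of Gabizon & Raz [GR05]. Better rank bounds [SS09, KS09, SS13] gave polynomial time over $\mathbb Q$ and quasi-polynomial time in general.

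Kayal & Saxena [KS06] found a non-blackbox polynomial time test for all fields by Chinese remaindering. This was recast as a certificate theorem in [SS13, Theorem 25], on which [SS12] rests. The survey [Sax14] presents the same route. Agrawal, Saha, Saptharishi & Saxena [ASSS12] gave a different proof, which covers a larger class of circuits but restricts the characteristic.

Our debts are as follows.

- The map (1) and the hitting set are those of [SS12]. Treating $\beta$ as an indeterminate is also done in [ASSS12].
- Lemma 6 is the cancellation lemma of [SS12, SS13], and Lemma 7 is from [GR05].
- Eliminating terms one at a time, modulo some of their factors, is the idea of [KS06]. Lemma 8 descends from the Chinese remaindering and homogeneity arguments of [SS13].
- Reducing modulo a general linear form and examining the cofactor is a familiar move in commutative algebra (see, e.g., [Con07, §5]).

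The statement of Theorem 4 can be extracted from the full argument of [SS12]. Our contribution is its direct proof, which runs the elimination on a cofactor of degree $d-1$ instead of on the circuit.

## 1.3 Organization

Section 2 fixes notation and explains the idea. Section 3 gives two standard tools. Section 4 proves the four theorems.

# 2 Preliminaries and Intuition

Let $\mathcal R$ be a polynomial ring over a field. A *linear form* is a linear polynomial without constant term, possibly zero. We write $\mathrm{sp}(\cdot)$ for linear span and $\langle\cdot\rangle$ for the generated ideal. We need one definition.

**Definition 5 ($V$-ideal)** *Let $V$ be a vector space of linear forms. A $V$-ideal is an ideal of $\mathcal R$ generated by products of forms from $V$.*

A $V$-ideal is homogeneous: it contains the homogeneous components of each of its elements. It is also a $W$-ideal for every $W\supseteq V$.

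## 2.1 Intuition and main ideas

This subsection is only motivation. A linear map sets some linear forms to zero. Impose these conditions one at a time. Just before $C$ dies, it is divisible by the next form $h$, so $C=hQ$ with $Q\ne0$ of degree $d-1$.

Picture each term as $d$ hyperplanes. Choose one hyperplane from each term and intersect them. The circuit vanishes on this intersection, so if $h$ does not, then $Q$ does. When the hyperplanes are in general position, $Q$ cannot vanish on all such intersections. Otherwise, by induction on $k$, it would vanish on all $d$ hyperplanes of $T_1$, which is too many for its degree. So $h$ vanishes on one of the intersections, as Theorem 4 claims. To allow repeated and dependent factors, we replace intersections by $V$-ideals.

The drop in degree is what shortens the proof. Since $C$ lies in the ideal of its terms, a certificate for $C$ must leave some term alive. That term must be identified, and then followed through $\Psi$ factor by factor. In contrast, adding a generator of degree $d$ to a homogeneous ideal can never capture $Q$. So we eliminate all $k$ terms in the same way, and we never apply $\Psi$ to an ideal.

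# 3 Necessary tools

## 3.1 Cancellation

**Lemma 6** *Let $I$ be a $V$-ideal and let $\ell\notin V$ be a linear form. If $\ell q\in I$, then $q\in I$.*

**Proof.** Change coordinates so that $\ell$ is a variable and the forms in $V$ involve only the other variables. The generators of $I$ are then free of $\ell$. So a polynomial lies in $I$ iff each of its coefficients with respect to $\ell$ does. Multiplying by $\ell$ only shifts these coefficients. ∎

## 3.2 The Vandermonde map

Let $t$ be an indeterminate, and let $\Psi_t$ be the map (1) over the field $\mathbb F(t)$. The next lemma is a form of [GR05, Lemma 6.1]. Its short proof is in Appendix A.

**Lemma 7** *Let $\ell_1,\ldots,\ell_k$ be linear forms in $x_1,\ldots,x_n$ with coefficients in $\mathbb F$. Then $\Psi_t$ is injective on their $\mathbb F(t)$-span.*

# 4 Analysis

We first show that a term can be eliminated at the price of one linear form. Doing this $k$ times gives Theorem 4, and the rest is substitution.

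## 4.1 One term costs one form

**Lemma 8** *Let $I$ be a $V$-ideal, and let $Q\notin I$ be homogeneous of degree $d-1$. Let $T=f_1\cdots f_d$ be a product of linear forms. Then for some $j$ there is a $(V+\mathrm{sp}(f_j))$-ideal $J\supseteq I+\langle T\rangle$ with $Q\notin J$.*

**Proof.** The ideals $I$ and $I+\langle T\rangle$ agree in degree $d-1$, so $Q\notin I+\langle T\rangle$. Take the least $j\ge1$ such that

$$Q\notin I+\langle f_1\cdots f_j\rangle.\tag{2}$$

Put $W:=V+\mathrm{sp}(f_j)$. Write $f_1\cdots f_j=uv$, where $v$ collects the factors in $W$ and $u$ collects the rest. Then $J:=I+\langle v\rangle$ is a $W$-ideal containing $I$ and $T$.

Since $f_j$ went into $v$, the product $u$ divides $f_1\cdots f_{j-1}$. By the minimality of $j$, we have $Q\equiv uq\pmod I$ for some $q$. (If $j=1$, then $u=1$.)

Suppose $Q\in J$, so that $uq\in J$. The factors of $u$ lie outside $W$, so Lemma 6 cancels them and gives $q\in I+\langle v\rangle$. Hence $Q\in I+\langle uv\rangle$, contradicting (2). ∎

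## 4.2 Variable reduction

**Proof of Theorem 4.** Let $h_1,\ldots,h_m$ be a basis for the linear forms killed by $\Psi$. Extend it to a basis of all linear forms. The added forms have linearly independent, hence algebraically independent, images under $\Psi$. So $\Psi(C)=0$ implies $C\in\langle h_1,\ldots,h_m\rangle$.

Take the least $s$ with $C\in\langle h_1,\ldots,h_s\rangle$. As $C\neq0$, we have $s\ge1$. Put $V:=\mathrm{sp}(h_1,\ldots,h_{s-1})$ and $I:=\langle h_1,\ldots,h_{s-1}\rangle$. Then

$$C\equiv h_sQ\pmod I$$

for some homogeneous $Q$ of degree $d-1$, and $Q\notin I$ because $C\notin I$.

Starting from $I$, apply Lemma 8 to $T_1,\ldots,T_k$ in turn. We obtain a factor $\ell_i$ of each $T_i$, and a $(V+\mathrm{sp}(\ell_1,\ldots,\ell_k))$-ideal $J$ that contains $I$ and every $T_i$ but not $Q$. Since $J$ contains $I$ and $C$, it contains $h_sQ$. By Lemma 6,

$$h_s\in V+\mathrm{sp}(\ell_1,\ldots,\ell_k).$$

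So $h_s-g\in\mathrm{sp}(\ell_1,\ldots,\ell_k)$ for some $g\in V$. This form is killed by $\Psi$, and it is non-zero because $h_s\notin V$. ∎

**Proof of Theorem 2.** Each map is an explicit $n\times k$ matrix, and $C=0$ clearly gives $\Psi_\beta(C)=0$. Assume $C\ne0$. We claim that $\Psi_t(C)\neq0$.

Suppose not. Homogenize with a new variable $x_0$ to get $\widehat C:=x_0^d\,C(x_1/x_0,\ldots,x_n/x_0)$. This is a non-zero sum of $k$ products of exactly $d$ linear forms over $\mathbb F$. Extend $\Psi_t$ by $x_0\mapsto x_0$. Then $\Psi_t(\widehat C)$ is the homogenization of $\Psi_t(C)$, so it is zero.

Theorem 4, applied over $\mathbb F(t)$, gives factors $\ell_1,\ldots,\ell_k$ and a non-zero form $h$ in their $\mathbb F(t)$-span with $\Psi_t(h)=0$. The coefficient of $x_0$ is the same in $h$ and $\Psi_t(h)$, so $h$ is free of $x_0$. Thus $h$ lies in the $\mathbb F(t)$-span of the $k$ forms $\ell_i|_{x_0=0}$, whose coefficients are in $\mathbb F$. This contradicts Lemma 7 and proves the claim.

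Now $\Psi_t(C)$ is a non-zero element of $\mathbb F[y_1,\ldots,y_k][t]$ of degree at most $dnk$ in $t$. It therefore has at most $dnk$ roots $t=\beta$, and $\Psi_\beta(C)\ne0$ for some $\beta\in U$. ∎

## 4.3 The final hitting set

**Proof of Theorem 3.** If $d=1$, the origin and the $n$ unit vectors form a hitting set. Let $d\geq2$. Choose $S\subseteq U\subseteq\mathbb F$ with $|S|=d+1$ and $|U|=dnk+1$, and put

$$\mathcal H:=\Big\{\Big(\sum_{j=1}^k\beta^{ij}\gamma_j\Big)_{i=1}^n\ :\ \beta\in U,\ \gamma\in S^k\Big\}.$$

Let $C\ne0$. By Theorem 2, some $\beta\in U$ makes $\Psi_\beta(C)$ a non-zero $k$-variate polynomial of degree at most $d$. Such a polynomial is non-zero at some $\gamma\in S^k$, by induction on $k$ (or by [Sch80, Zip79]). The value $\Psi_\beta(C)(\gamma)$ is the value of $C$ at the corresponding point of $\mathcal H$.

Each point takes $\mathrm{poly}(nk)$ field operations to compute. Since $k\le d^k$ and $(d+1)^k\le d^{2k}$, the total is $\mathrm{poly}(nd^k)$. ∎

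**Proof of Theorem 1.** Query $C$ on $\mathcal H$, and declare it zero iff all answers are zero. It remains to supply $U$ and to count bit operations.

If the characteristic is $0$ or exceeds $dnk$, take $U=\{0,\ldots,dnk\}$ and $S=\{0,\ldots,d\}$. The coordinates are then integers with $O(nk\log(dnk))$ bits.

If the characteristic is $p\le dnk$, take $U$ inside $\mathbb F_{p^e}$, where $e$ is least with $p^e>dnk$. This field has at most $(dnk)^2$ elements, so exhaustive search constructs it in time $\mathrm{poly}(dnk)$. We regard $C$ as a circuit over a field containing both $\mathbb F$ and $\mathbb F_{p^e}$.

In both cases, $\mathcal H$ is listed with $\mathrm{poly}(nd^k)$ bit operations. ∎

# 5 Conclusion

Variable reduction for depth-3 circuits comes down to one fact: a polynomial of degree $d-1$ can be kept outside an ideal containing all the terms, at a cost of one linear form per term. The count of $k$ forms in Theorem 4 is tight, as the factor $x_1+\cdots+x_k$ of $\sum_{i=1}^k x_0^{d-1}x_i$ shows.

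The test of [ASSS12] handles general polynomials in $T_1,\ldots,T_k$, not only their sum. Our degree count does not directly apply there, since the cofactor may have larger degree than the terms. Is there an equally elementary argument for that class in every characteristic?

# References

[ASSS12] M. Agrawal, C. Saha, R. Saptharishi, N. Saxena. Jacobian hits circuits. STOC 2012. arXiv:1111.0582.

[Con07] A. Conca. Linear spaces, transversal polymatroids and ASL domains. *J. Algebraic Combin.*, 2007. arXiv:math/0504111.

[DS05] Z. Dvir, A. Shpilka. Locally decodable codes with 2 queries and polynomial identity testing for depth 3 circuits. STOC 2005.

[GR05] A. Gabizon, R. Raz. Deterministic extractors for affine sources over large fields. FOCS 2005.

[KS01] A. Klivans, D. Spielman. Randomness efficient identity testing of multivariate polynomials. STOC 2001.

[KS06] N. Kayal, N. Saxena. Polynomial identity testing for depth 3 circuits. CCC 2006.

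[KS08] Z. Karnin, A. Shpilka. Black box polynomial identity testing of generalized depth-3 arithmetic circuits with bounded top fan-in. CCC 2008.

[KS09] N. Kayal, S. Saraf. Blackbox polynomial identity testing for depth 3 circuits. FOCS 2009.

[Sax14] N. Saxena. Progress on polynomial identity testing - II. arXiv:1401.0976.

[Sch80] J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM*, 1980.

[SS09] N. Saxena, C. Seshadhri. An almost optimal rank bound for depth-3 identities. CCC 2009. arXiv:0811.3161.

[SS12] N. Saxena, C. Seshadhri. Blackbox identity testing for bounded top fanin depth-3 circuits: the field doesn't matter. STOC 2011; *SIAM J. Comput.*, 2012. arXiv:1011.3234.

[SS13] N. Saxena, C. Seshadhri. From Sylvester-Gallai configurations to rank bounds: improved black-box identity test for depth-3 circuits. FOCS 2010; *J. ACM*, 2013. arXiv:1002.0145.

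[Zip79] R. Zippel. Probabilistic algorithms for sparse polynomials. EUROSAM 1979.

# A The Vandermonde Determinant

**Proof of Lemma 7.** Gaussian elimination over $\mathbb F$ gives a basis $g_1,\ldots,g_r$ of the span, with $r\le k$, such that

$$g_a=x_{e_a}+(\text{variables of smaller index}),\qquad e_1<\cdots<e_r.$$

The coefficient $M_{ab}$ of $y_b$ in $\Psi_t(g_a)$ is a monic polynomial in $t$ of degree $e_ab$. In the expansion of $\det(M_{ab})_{a,b\le r}$, a permutation $\sigma$ contributes a term of degree $\sum_a e_a\sigma(a)$. Swapping an inverted pair of $\sigma$ strictly increases this sum, so the identity is its unique maximizer. The determinant is thus non-zero, and $\Psi_t(g_1),\ldots,\Psi_t(g_r)$ are linearly independent over $\mathbb F(t)$. ∎
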